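\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\aH{\mathsf H}\def\ah{\mathsf h}\def\aC{\mathsf C}\def\ac{\mathsf c}\def\aF{\mathsf F}
\def\sL{\mathsf L}\def\sA{\mathsf A}\def\len{\mathsf{Len}}\def\Area{\mathsf{Area}}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cW{\mathcal W}\def\cC{\mathcal C}\def\cS{\mathcal S}
\def\eps{\varepsilon}\def\La{\Lambda}
\DeclareMathOperator{\sech}{sech}

\title{Exact asymptotics for loops on Fortuin--Kasteleyn\\ weighted planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Laslier and Ray showed that the area $\sA$ enclosed by a typical loop of a self-dual Fortuin--Kasteleyn planar map has tail $k^{-1+o(1)}$ when $q\in(0,4)$. We find the exact local asymptotics for every $q>0$. For $q<4$,
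\[
\P(\sA=k)\sim\frac{\kappa'}{4\pi}\sqrt{\frac{2+\sqrt q}{2-\sqrt q}}\;\frac1{k^2},
\]
where $\kappa'$ is the associated SLE parameter. The order is $k^{-2}\log k$ for $q=4$ and $k^{-3/2}$ for $q>4$. The same asymptotics hold in a map with $n$ edges whenever $k=o(n)$. We also prove a local limit theorem for the area given the length, and we obtain the asymptotics of the partition function with its constant. The proofs rest on an exact solution of Sheffield's inventory model with a weight for the volume.
\end{abstract}

\tableofcontents

\section{Introduction}

Planar maps decorated by a critical model of statistical mechanics are the discrete counterparts of Liouville quantum gravity surfaces. For the Fortuin--Kasteleyn (FK) model, the link goes through Sheffield's encoding of decorated maps by words \cite{She} and the mating of trees \cite{DMS}; see also \cite{GMS,GS2,GS3,DHPW,Feng}. Convergence of the maps themselves is the subject of the recent preprints \cite{OA}.

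The model is defined as follows, with details in Section~\ref{S:back}. Fix $q>0$. Let $(M_n,T_n)$ be a rooted planar map with $n$ edges together with a subset of its edges, sampled with probability proportional to
\begin{equation}\label{FK}
\sqrt q^{\;\#\text{loops}}.
\end{equation}
The loops are the interfaces between primal and dual clusters. Let $L_n$ be a uniformly chosen loop, $\len(L_n)$ its length and $\Area(L_n)$ the area it encloses.

For $q<4$, write $q=2+2\cos(8\pi/\kappa')$ with $\kappa'\in(4,8)$, and let $p_0=\kappa'/8$. Berestycki, Laslier and Ray \cite{BLR} proved that the length and area converge in law to variables $\sL$ and $\sA$ with
\[
\P(\sL>k)=k^{-1/p_0+o(1)},\qquad \P(\sA>k)=k^{-1+o(1)}.
\]
The length is now well understood. Gwynne, Mao and Sun \cite{GMS} obtained regular variation. The asymptotics of $\P(\sL=\ell)$ were found by Berestycki and Da Silva \cite{BD} for $q<4$, and by Da Silva, Hu, Powell and Wong \cite{DHPW} for $q=4$. These last two papers solve the model at the critical value of the weight per edge, which amounts to summing over all volumes. To our knowledge the estimate on the area has not been improved. Our aim is to determine the area, jointly with the length, for all $q>0$.

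\subsection{Main results}

We use the parameters
\begin{equation}\label{param}
\nu=\sqrt q=2\cos(\pi\theta),\qquad p=\frac{\nu}{2+\nu},\qquad b=\frac{\tan(\pi\theta/2)}{\theta}.
\end{equation}
Here $\theta\in[0,1/2)$ if $q\le4$, and $\theta=i\vartheta$ with $\vartheta>0$ if $q>4$. Expressions at $\theta=0$ are understood as limits. Note that $b>0$ and $\theta^2b^2=1-2p$. For $q\le4$ we put $\beta=1-\theta$ and $p_0=1/(2\beta)$, so that $\beta=4/\kappa'$.

\begin{thm}\label{T:area}
For every $q>0$, the pair $(\len(L_n),\Area(L_n))$ converges in law to a pair $(\sL,\sA)$. As $k\to\infty$,
\[
\P(\sA=k)\sim
\begin{cases}
\displaystyle\frac{\kappa'}{4\pi}\sqrt{\frac{2+\sqrt q}{2-\sqrt q}}\;\frac1{k^2}&\text{if }q<4,\\[3mm]
\displaystyle\frac{2}{3\pi^2}\,\frac{\log k}{k^2}&\text{if }q=4,\\[3mm]
\alpha_{k\bmod 2}\;k^{-3/2}&\text{if }q>4,
\end{cases}
\]
where $\alpha_0,\alpha_1>0$ are given by \eqref{alpha}. Moreover, if $k\to\infty$ and $k/(2n)\to x\in[0,1)$, then
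\[
\frac{\P(\Area(L_n)=k)}{\P(\sA=k)}\longrightarrow\Theta(x).
\]
Here $\Theta(0)=1$, and $\Theta(x)$ equals \eqref{Theta} if $q<4$, $(1-x)^{-1}$ if $q=4$, and $(1-x)^{-1/2}$ if $q>4$.
\end{thm}

In \cite{BLR} the two exponents are used to predict that $\sL=\sA^{p_0+o(1)}$ for a large loop. The next theorem proves a sharp form of this relation. For $q\le4$, let $h$ be the probability density on $(0,\infty)$ with Laplace transform
\begin{equation}\label{psi}
\psi(\lambda)=\frac2{\Gamma(\beta)}\sqrt\lambda\,K_\beta(2\lambda^{p_0}),
\end{equation}
where $K$ is the modified Bessel function (see Appendix~\ref{A}). For $q=4$ this is $h(x)=x^{-2}e^{-1/x}$. Set
\[
m_\ell=\frac{\theta^2}2(b\ell)^{1/p_0}\quad(q<4),\qquad m_\ell=\frac{\pi^2\ell^2}{32\log^2\ell}\quad(q=4).
\]

\begin{thm}\label{T:joint}
Let $q\le4$. As $\ell\to\infty$,
\begin{equation}\label{LLT}
\sup_{k\ge1}\big|m_\ell\,\P(\sA=k\mid\sL=\ell)-h(k/m_\ell)\big|\longrightarrow0,
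\end{equation}
and
\begin{equation}\label{length}
\P(\sL=\ell)\sim\frac{2(2+\nu)\beta\,\Gamma(\beta)^2b^{2\theta}}{\pi^2(1-2p)}\,\ell^{-1-1/p_0}\quad(q<4),\qquad
\P(\sL=\ell)\sim\frac{128}{\pi^4}\frac{\log^2\ell}{\ell^3}\quad(q=4).
\end{equation}
Now condition on $\sA=k$ and let $k\to\infty$. If $q<4$, then $k/m_{\sL}$ converges in law, and the limit has density proportional to $xh(x)$. If $q=4$, then $\P(\sL\le k^{a/2}\mid\sA=k)\to a^3$ for every $a\in[0,1]$.

For $q>4$, the tail of $\sL$ decays exponentially.
\end{thm}

Thus at $q=4$ a loop conditioned on a large area has a random length exponent.

Our last result concerns the partition function, that is, the sum of the weights \eqref{FK}. It equals $\nu\,(8(2+\nu))^nP_n$, where $P_n$ is the probability that Sheffield's random word of length $2n$ reduces to the empty word. For $q<4$, Gwynne and Sun \cite{GS2} proved that $P_n=n^{-1-\kappa'/4+o(1)}$. They also recorded a suggestion of Borot that methods from the physics literature should replace the factor $n^{o(1)}$ by a constant.

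\begin{thm}\label{T:part}
As $n\to\infty$,
\[
P_n\sim\frac{8(1-2p)(\theta/2)^{2\theta/\beta}}{p\,\beta\,\Gamma(2-1/\beta)}\,n^{-1-\kappa'/4}\quad(q<4),\qquad
P_n\sim\frac{4\pi^2}{n^2\log^2n}\quad(q=4),
\]
and $P_n\sim 4\varsigma b^2/(p\sqrt\pi\,n^{3/2})$ for $q>4$, where $\varsigma=2\sum_{m\ge1\text{ odd}}m/\sinh(m\pi/\vartheta)$.
\end{thm}

For $q=1$ the constant is $2/\sqrt\pi$, as in Tutte's formula for planar maps. As $q\to0$ it tends to $4/\pi$, as in Mullin's formula for tree-rooted maps.

\begin{remark}
Apart from the constants, \eqref{length} is due to \cite{BD,DHPW}. For $q=4$ our constant is half of the one stated in the arXiv version of \cite{DHPW}. The law of the hitting time $\tau$ of Section~\ref{S:walk} is the same in both papers, and our value is the one consistent with $\P(\sL>\ell)\sim\P(\tau>\ell/2)^2$.

The law \eqref{psi} was found by Chen, Curien and Maillard \cite{CCM} in their study of rigid $O(n)$ quadrangulations. A\"id\'ekon, Da Silva and Hu \cite{ADH} proved that it is the limit law of the volume in that model. Scaling limits for the macroscopic loops of $M_n$ appear in \cite{GS3}. The preprints \cite{OA} also work at fixed size, and the one on $q=4$ uses disc volumes and a loop-counting identity. The cases $q\ge4$ of Theorems~\ref{T:joint} and~\ref{T:part} may therefore overlap with intermediate steps there; we have not made a detailed comparison.
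\end{remark}

\begin{remark}
The reduced walk that we use comes from \cite{BLR}, and its relation to the fully packed $O(\sqrt q)$ model comes from \cite{BD,DHPW}. Equation \eqref{quad} below is a form of the quadratic loop equation of that model \cite{EZ}. Solutions in elliptic functions go back to Gaudin and Kostov \cite{GK} and Eynard and Kristjansen \cite{EK}, and are developed in \cite{BBG,BBD}. Here we derive the equation directly from words, and we identify its solution without any assumption on the cut. We then obtain estimates that are uniform in the perimeter and the volume.
\end{remark}

\subsection{Area and the nesting of CLE}

The constant in Theorem~\ref{T:area} can be compared with the continuum theory. This comparison is heuristic and is not used later.

There are $p/2$ loops per triangle. So for $q<4$, the mean number of loops of area at most $k$ around a typical triangle is
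\[
\frac p2\,\E[\sA;\sA\le k]\sim\frac{\cot(\pi\theta)}{2\pi\beta}\log k .
\]
By \cite{SSW}, a CLE$_{\kappa'}$ has about $\frac{\theta\cot(\pi\theta)}{\pi\beta}\log(1/r)$ loops around a given point between the scales $r$ and $1$. With $\gamma^2=16/\kappa'$, a ball of radius $r$ around a quantum typical point has quantum area about $r^{2-\gamma^2/2}=r^{2\theta}$. Taking $k=r^{-2\theta}$, the two counts agree. The same rate appears in the nesting statistics of \cite{BBD}.

\section{Background and setup}\label{S:back}

Throughout, $c$ and $C$ are positive constants that depend only on $q$ unless stated otherwise. We write
\[
s_\theta=\sin(\pi\theta/2),\qquad c_\theta=\cos(\pi\theta/2),\qquad g=\frac{\pi b}{2c_\theta}.
\]

\subsection{The critical FK model}

Place a dual vertex in each face of the map and join it to the corners of that face. The new edges form a quadrangulation, with one quadrangle for each edge $e$ of the map. Split this quadrangle along $e$ if $e\in T_n$, and along the dual edge otherwise. This gives $2n$ triangles, called \emph{primal} or \emph{dual} according to their diagonal.

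The \emph{loops} are the cycles of triangles obtained by crossing the sides of the quadrangles, but never the diagonals. Each loop has a primal side and a dual side. Choosing a root is equivalent to choosing one of the $2n$ triangles.

As in \cite{BLR}, the \emph{length} of a loop is the number of triangles that it visits. Its \emph{area} is its length plus the number of triangles on the side that does not contain the root. We set $\len(L_n)=\Area(L_n)=0$ if $L_n$ is the \emph{root loop}, the one that visits the root triangle.

\subsection{Sheffield's bijection}

Consider words in the burgers $\ah,\ac$ and the orders $\aH,\aC,\aF$, read from left to right. An order $\aH$ (resp.\ $\aC$) is matched with the latest unmatched $\ah$ (resp.\ $\ac$). An order $\aF$ is matched with the latest unmatched burger of either type. The reduced word $\bar w$ consists of the unmatched letters of $w$. Let
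\[
\P(\ah)=\P(\ac)=\tfrac14,\qquad \P(\aH)=\P(\aC)=\tfrac{1-p}4,\qquad \P(\aF)=\tfrac p2 .
\]
Let $\P(w)$ be the product of these weights over the letters of $w$, and let $v(w)$ be the number of burgers in $w$. Thus $P_n$ is the sum of $\P(w)$ over the words of length $2n$ with $\bar w=\emptyset$. We use two facts from \cite[Proposition 2.2 and Section 4]{She}.
\begin{itemize}
\item In a bi-infinite i.i.d.\ word, every letter has a match almost surely.
\item Words of length $2n$ with $\bar w=\emptyset$ are in bijection with rooted decorated maps with $n$ edges. If each $\aF$ is replaced by $\aH$ or $\aC$ according to its match, the word describes a map with a single loop. This loop starts at the root and visits one triangle per letter, in order. The triangle is primal for $\ah,\aH$ and dual for $\ac,\aC$, and matched letters form a quadrangle. One then flips the diagonal of each quadrangle that came from an $\aF$. Each flip creates one more loop.
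\end{itemize}
Since $2p/(1-p)=\nu$, the law $\P(w)/P_n$ corresponds to \eqref{FK}.

\subsection{The reduced walk and the geometry of loops}\label{S:walk}

An \emph{envelope} is a word whose last letter is an $\aF$ matched with its first letter. The \emph{primal blocks}, and their \emph{jumps}, are
\[
\ah\ \ (\text{jump }-1),\qquad \aH\ \ (\text{jump }+1),\qquad \ac w\aF\text{ with }\bar w=\aH^k\ \ (\text{jump }k\ge0).
\]
Dual blocks are obtained by exchanging the two types. Every envelope is a block.

Let $\cW$ be the set of words whose reduction contains only $\aH$'s and $\aC$'s. Reading from right to left, a word of $\cW$ splits uniquely into blocks. Conversely, a concatenation of blocks lies in $\cW$ if and only if the partial sums of the primal jumps and of the dual jumps, read from right to left, stay nonnegative. The two final sums are then the numbers of $\aH$'s and $\aC$'s in the reduced word.

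Since every $\aF$ has a match, $2\P(\cdot)$ is a probability law on primal blocks. Take i.i.d.\ blocks with this law. Let $\tau$ be the first time that the sum of their jumps equals $-1$, and let $V$ be the number of burgers in the first $\tau$ blocks. For $j,v\ge0$, put
\[
\mu(j,v)=\P(\tau=j+1,\ V=v+1),\qquad \mu_v=\mu(1,v),\qquad t_j=j\,\P(\tau\ge j).
\]
In asymptotic statements, non-integer indices of $\mu_v$ and $t_j$ are rounded up.

The last block is always $\ah$. Hence $2\mu(j,v)$ is the probability that the first $j$ blocks form a nonnegative excursion from $0$ to $0$ containing $v$ burgers. Such an excursion has $2v$ letters, so $\mu(j,v)=0$ if $j>2v$. Also
\begin{equation}\label{mu1}
\mu(0,v)=\tfrac12\mathbf 1_{\{v=0\}},\qquad \mu_{n+1}=\tfrac p8P_n .
\end{equation}

\begin{lemma}\label{L:count}
Let $N_n(\ell,k)$ be the number of loops, other than the root loop, with length $\ell$ and area $k$. For $k\le2n$,
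\[
\E N_n(\ell,k)=\frac{8(2n-k)}{\ell P_n}\sum_{i\equiv k\ (2)}\binom\ell i2^{-\ell}\,\mu\big(\ell-i,\tfrac{k-i}2\big)\,\mu\big(i,n-\tfrac{k-i}2\big).
\]
\end{lemma}

\begin{proof}
Split the word of the map into blocks, and first flip only the quadrangles of the blocks that are envelopes. Each flip creates two triangles of the type of the block. One of them stays on the root loop. The other closes the inner letters of the envelope into a separate loop, which lies across the new diagonal. The remaining flips take place inside these separate loops. Hence the root loop has exactly one triangle per block, and the other triangles of a primal (resp.\ dual) block lie on its primal (resp.\ dual) side.

The probability that there are $j$ primal blocks, containing $v$ burgers, and $i$ dual blocks is
\[
P_n^{-1}\binom{i+j}i2^{-i-j}\cdot2\mu(j,v)\cdot2\mu(i,n-v).
\]
On this event the root loop has length $i+j$. Together with its primal side it has $2v+i$ triangles. The dual side is symmetric, which gives a factor $2$.

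Finally, consider a loop of length $\ell$ with a chosen side, such that together they have $k$ triangles. There are $\ell$ ways to put the root on the loop, and $2n-k$ ways to put it on the other side. The weight \eqref{FK} does not depend on the root, so the formula follows.
\end{proof}

\section{Reduction to a one-dimensional estimate}

For $v\ge1$ define
\[
\eps_v=\Big(\frac{\theta^2}{4v}\Big)^{p_0}\quad(q<4),\qquad \eps_v=\frac1{2\sqrt v\,\log(v+1)}\quad(q=4).
\]
For $q\le4$, put $\cH(0)=1$ and $\cH(y)=\beta^2\Gamma(2-1/\beta)\,y^{-2-2\beta}h(y^{-2\beta})$ for $y>0$.

\begin{thm}\label{T:key}
The following hold.
\begin{enumerate}[(i)]
\item For $q\le4$, as $j\to\infty$, we have $\P(\tau=j)\sim\beta t_j/j^2$ and
\[
g\,t_j\sim\frac{\Gamma(\beta)}{2\theta}(2bj)^\theta\quad(q<4),\qquad g\,t_j\sim\log j\quad(q=4).
\]
For $q>4$, we have $t_j\le Ce^{-cj}$.
\item As $v\to\infty$,
\[
\mu_v\sim\frac{\theta^2b^2\,\eps_v^{2\theta}}{\beta\,\Gamma(2-1/\beta)\,v^2}\ \ (q<4),\qquad
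\mu_v\sim\frac{\pi^2}{4v^2\log^2v}\ \ (q=4),\qquad
\mu_v\sim\frac{\varsigma b^2}{2\sqrt\pi\,v^{3/2}}\ \ (q>4).
\]
\item For fixed $j$, we have $\mu(j,v)/\mu_v\to t_j$ as $v\to\infty$. If $q\le4$ and $j=j(v)\ge1$ satisfies $2bj\eps_v\to y\in[0,\infty)$, then $\mu(j,v)/(t_j\mu_v)\to\cH(y)$.
\item For all $j,v\ge1$, we have $\mu(j,v)\le Ct_j\mu_ve^{-cj\eps_v}$ if $q\le4$, and $\mu(j,v)\le C\mu_ve^{-cj}$ if $q>4$.
\end{enumerate}
\end{thm}

This theorem is proved in Section~\ref{S:rw}. We first deduce the main results from it. Theorem~\ref{T:part} is immediate from (ii) and \eqref{mu1}.

\paragraph{Convergence in law and the length.}
Let $I$ be binomial with parameters $(\ell,1/2)$. For $n\le\infty$, set
\begin{equation}\label{Pi}
\Pi_n(\ell,k)=\frac2\ell\,\E\Big[\mu\big(\ell-I,\tfrac{k-I}2\big)\,\rho_n(I)\,;\ I\equiv k\ (2)\Big],
\end{equation}
where
\[
\rho_n(i)=\Big(1-\frac k{2n}\Big)\frac{\mu(i,n-\frac{k-i}2)}{\mu_{n+1}},\qquad \rho_\infty(i)=t_i .
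\]
This vanishes unless $\ell\le k$. By Lemma~\ref{L:count} and \eqref{mu1}, $\Pi_n(\ell,k)=\E N_n(\ell,k)/(pn)$ for finite $n$.

The number of $\aF$'s among $2n$ i.i.d.\ letters is binomial with mean $pn$, and $P_n$ decays polynomially. So for each $\delta>0$, the number of loops lies in $[(1-\delta)pn,(1+\delta)pn]$ outside an event of exponentially small probability. It follows that, uniformly over sets $B$ of pairs of positive integers,
\begin{equation}\label{conc}
\P\big((\len(L_n),\Area(L_n))\in B\big)=(1+o(1))\,\Pi_n(B)+o(n^{-3}).
\end{equation}
By (ii) and (iii), $\Pi_n\to\Pi_\infty$ pointwise. Summing over $k$ gives
\begin{equation}\label{race}
\sum_k\Pi_\infty(\ell,k)=\sum_{i=1}^\ell\binom{\ell-1}{i-1}2^{1-\ell}\,\P(\tau=\ell-i+1)\,\P(\tau\ge i).
\end{equation}
Run two independent copies of the walk, tossing a fair coin at each step to decide which one moves. Then \eqref{race} is the probability that the first visit to $-1$ by either copy occurs at time $\ell$. Since $\tau<\infty$ almost surely by (i), $\Pi_\infty$ is a probability measure. This proves convergence in law to a pair $(\sL,\sA)$ with law $\Pi_\infty$.

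For $q>4$, \eqref{race} and (i) show that $\sL$ has an exponential tail. For $q\le4$, they show, by concentration of the binomial law, that
\begin{equation}\label{len2}
\P(\sL=\ell)\sim8\beta\,t_{\ell/2}^2/\ell^3 .
\end{equation}
Since $4c_\theta^2=2+\nu$, this is \eqref{length}.

\paragraph{Two estimates for $q\le4$.}
Let $n\le\infty$, and suppose that $k/(2n)$ stays bounded away from $1$. The constants below may depend on this bound. We claim that
\begin{equation}\label{dom}
\Pi_n(\ell,k)\le C\mu_k\,\frac{t_\ell^2}\ell\,e^{-c\ell\eps_k}.
\end{equation}
Indeed, (i), (ii) and (iv) give $\rho_n(I)\le Ct_\ell$. If $\ell\le k/2$, then $(k-I)/2\in[k/4,k/2]$. So the first factor in \eqref{Pi} is at most $Ct_\ell\mu_ke^{-c(\ell-I)\eps_k}$, and we average over $I$. If $\ell>k/2$, the same bound holds without the factor $\mu_k$. In that case $\ell\eps_k$ exceeds a positive power of $k$, because $p_0<1$. We may therefore restore the factor $\mu_k$ by decreasing $c$.

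Next suppose that $\ell\to\infty$, that $b\ell\eps_{k/2}\to y\in[0,\infty)$, and that $k/(2n)\to x\in[0,1)$. Then $\ell=o(k)$, the ratio $I/\ell$ tends to $1/2$ in probability, and $\P(I\equiv k)=1/2$. The sequences $\mu_v$ and $\eps_v$ are regularly varying with indices $-1-1/\beta$ and $-p_0$. So (iii) and bounded convergence, justified by (iv), give
\begin{equation}\label{loc}
\frac{\ell\,\Pi_n(\ell,k)}{\mu_{k/2}\,t_{\ell/2}^2}\longrightarrow
G_x(y):=(1-x)^{-1/\beta}\,\cH(y)\,\cH\Big(y\big(\tfrac x{1-x}\big)^{p_0}\Big).
\end{equation}

\paragraph{Proof of Theorem~\ref{T:area}.}
By \eqref{conc}, it suffices to estimate $\sum_\ell\Pi_n(\ell,k)$ for $n\le\infty$.

Let $q<4$, and view this sum as a Riemann sum in $y=b\ell\eps_{k/2}$. By (i), \eqref{dom}, \eqref{loc} and dominated convergence,
\[
k^2\sum_\ell\Pi_n(\ell,k)\longrightarrow
\frac{4\theta^2b^2}{\beta\,\Gamma(2-1/\beta)}\Big(\frac{\Gamma(\beta)}{2\theta g}\Big)^2\int_0^\infty y^{2\theta-1}G_x(y)\,dy .
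\]
For $x=0$ the integral is given by \eqref{mean}. The limit is then
\[
\frac{2c_\theta^2\,\Gamma(\beta)\Gamma(\theta)}{\pi^2\beta}=\frac{\cot(\pi\theta/2)}{\pi\beta}
=\frac{\kappa'}{4\pi}\sqrt{\frac{2+\nu}{2-\nu}} .
\]
This proves the theorem for $q<4$, with
\begin{equation}\label{Theta}
\Theta(x)=\int_0^\infty y^{2\theta-1}G_x(y)\,dy\Big/\int_0^\infty y^{2\theta-1}\cH(y)\,dy .
\end{equation}

Let $q=4$, so that $g=\pi^2/4$. Uniformly for $\log k\le\ell\le\sqrt k$, \eqref{loc} with $y=0$ gives
\begin{equation}\label{q4}
\Pi_n(\ell,k)\sim\frac1{1-x}\cdot\frac{16}{\pi^2k^2\log^2k}\cdot\frac{\log^2\ell}\ell .
\end{equation}
The sum of $\ell^{-1}\log^2\ell$ over this range is asymptotic to $(\log k)^3/24$. By \eqref{dom}, the other values of $\ell$ contribute $O(k^{-2}\log\log k)$. This proves the theorem for $q=4$.

Let $q>4$. We have $1+(k-I)/2\ge k/(2\ell)$, so (i), (ii) and (iv) give $\Pi_n(\ell,k)\le Ce^{-c\ell}k^{-3/2}$. For fixed $i$, we have $\rho_n(i)\to(1-x)^{-1/2}t_i$. By (iii) and dominated convergence, the theorem holds with
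\begin{equation}\label{alpha}
\alpha_a=\sqrt{2/\pi}\;\varsigma b^2\sum_{\ell\ge2}\frac2\ell\,\E\big[t_{\ell-I}\,t_I\,;\ I\equiv a\ (2)\big]>0,\qquad a\in\{0,1\}.
\end{equation}
\qed

\paragraph{Proof of Theorem~\ref{T:joint}.}
The definitions and (ii) give
\[
b\ell\,\eps_{m_\ell/2}\to1,\qquad
\frac{k\mu_{k/2}}{8\beta}\sim\frac{b^2\eps_{k/2}^2}{\beta^2\Gamma(2-1/\beta)} .
\]
Suppose that $\ell\to\infty$ and $k/m_\ell\to z\in(0,\infty)$. Then $b\ell\eps_{k/2}\to y=z^{-p_0}$. By \eqref{len2} and \eqref{loc},
\[
k\,\P(\sA=k\mid\sL=\ell)\longrightarrow\frac{y^2\cH(y)}{\beta^2\Gamma(2-1/\beta)}=z\,h(z).
\]
For all $k$, \eqref{dom} gives
\[
m_\ell\,\P(\sA=k\mid\sL=\ell)\le C\,\frac{m_\ell}k\,(\ell\eps_k)^2e^{-c\ell\eps_k}.
\]
By regular variation, this tends to $0$ if $k/m_\ell$ tends to $0$ or to $\infty$. Since $h$ is continuous and vanishes at $0$ and at $\infty$, \eqref{LLT} follows.

For $q<4$, the Riemann sum above shows that, given $\sA=k$, the variable $b\sL\eps_{k/2}=(m_\sL/k)^{p_0}$ has a limiting density proportional to $y^{2\theta-1}\cH(y)$. A change of variables gives the stated law. For $q=4$, sum \eqref{q4} over $\ell\le k^{a/2}$. \qed

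\section{Random walk estimates}\label{S:rw}

\subsection{Outline of the argument}

For $0<u\le1$ and $|1+Y|\ge1$, let
\[
f_j(u)=\sum_v\mu(j,v)u^{v+1},\qquad
W_u(Y)=\E\big[u^V(1+Y)^{-\tau}\big]=\sum_{j\ge0}\frac{f_j(u)}{(1+Y)^{j+1}} .
\]
The kernel method gives an equation that characterises $W_u$. We solve it by summing translates of hyperbolic functions, and deduce an integral formula for $f_j'$. This formula controls $f_j'$ near $u=1$, uniformly in $j$. A combinatorial substitution shows that there is no other singularity on the unit circle. We then extract coefficients along a Hankel contour, as in \cite{FO}.

\subsection{A functional equation}

Let $E_u(z)=\sum_ke_k(u)z^k$, where $e_k(u)$ is the sum of $\P(w)u^{v(w)}$ over the primal envelopes $w$ with jump $k$.

\begin{lemma}\label{L:quad}
Let $0<u<1$. For $y\in\R$, write $W_u(iy)=1-a_1+ia_2$ with $a_1,a_2$ real. Then
\begin{equation}\label{quad}
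a_1\ge0,\qquad a_1^2-(1-2p)a_2^2+2ya_2=1-u .
\end{equation}
Moreover, $W_u$ is the only function that satisfies \eqref{quad}, is holomorphic on $\{\Re Y>0\}$, is continuous up to the boundary, tends to $0$ at infinity, and is real on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $K(z)=\frac u2+\frac{1-p}2z^2+2zE_u(z)$. The only negative jump is $-1$, so conditioning on the first block gives
\begin{equation}\label{first}
(1+Y)W_u(Y)=K(W_u(Y)).
\end{equation}
Let $Q(z_1,z_2)$ be the sum over $w\in\cW$ of $\P(w)u^{v(w)}z_1^iz_2^j$, where $i$ and $j$ count the $\aH$'s and $\aC$'s in $\bar w$. It converges absolutely for $|z_1|,|z_2|\le1$, because the total weight of one letter is at most $(1+u)/2$. By the definition of envelopes, $E_u(z)=\frac{pu}8Q(z,0)=\frac{pu}8Q(0,z)$.

Any block can be added on the left of a word of $\cW$, except $\ah$ when $i=0$ and $\ac$ when $j=0$. Therefore
\[
\Big(z_1z_2-\tfrac12z_2K(z_1)-\tfrac12z_1K(z_2)\Big)Q(z_1,z_2)=z_1z_2-\frac2p\big(z_1E_u(z_1)+z_2E_u(z_2)\big).
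\]
Take $z_1=W_u(iy)$ and $z_2=W_u(-iy)=\bar z_1$. The left side vanishes by \eqref{first}. Using \eqref{first} again to eliminate $E_u$, we get
\[
\tfrac{1-p}2(z_1^2+z_2^2)+pz_1z_2-(1+iy)z_1-(1-iy)z_2+u=0 .
\]
This is the equation in \eqref{quad}. Also $a_1\ge0$, since $|z_1|\le1$.

Let $\Delta$ be the difference of two solutions. If $\Delta(iy)$ is real, the two solutions have the same $a_2$. By \eqref{quad} they then have the same $a_1$, so $\Delta(iy)=0$. Suppose that $\Delta\not\equiv0$. Then $\Delta$ is not constant, and it takes a nonzero real value on $(0,\infty)$. By compactness it takes a real value of maximal modulus, necessarily at an interior point. This contradicts the open mapping theorem.
\end{proof}

\subsection{The exact solution}

For $\La>0$, write $[F](z)=\sum_{m\in\Z}F(z+2m\La)$. Define
\[
\chi(z)=\frac{\sinh\theta z}{\theta\sinh z},\qquad
\Psi(z)=\frac{\cosh\theta z-c_\theta}{\theta s_\theta\cosh z},\qquad S=[\chi],
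\]
and
\begin{equation}\label{sol}
r(z)=\frac{b\,[\sech](z)}{S(0)},\qquad U(z)=1-\frac{[\Psi](z)}{S(0)},\qquad u(\La)=1-\frac{S(\La)^2}{S(0)^2}.
\end{equation}
Let $\La_*=\infty$ if $q\le4$, and $\La_*=\pi/\vartheta$ if $q>4$. By \eqref{four} and Poisson summation, $S$ has positive Fourier coefficients. Hence $S(0)>|S(\La)|$. For small $\La$ the constant coefficient dominates, so $S>0$ on $\R$.

\begin{prop}\label{P:sol}
For $0<\La<\La_*$, we have $u(\La)\in(0,1)$, and $W_{u(\La)}(r(z))=U(z)$ for $z$ near $i\pi/2$.
\end{prop}

\begin{proof}
\emph{Step 1: an identity.} Let
\[
R=\Big[\frac1{\sinh z}\Big],\qquad T=\Big[\frac{\cosh\theta z-1}{\theta^2\sinh z}\Big],\qquad
\Phi_\pm=\Big[\frac{e^{\pm\theta z}}{\sinh z}\Big]=R+\theta^2T\pm\theta S .
\]
The functions $R$ and $T$ are odd and $2\La$-periodic, so they vanish at $\La$. We have $\Phi_\pm(z+i\pi)=-e^{\pm i\pi\theta}\Phi_\pm(z)$. So $R^2$ and $\Phi_+\Phi_-$ are even elliptic functions with periods $2\La$ and $i\pi$. Each has a single pole per period, with principal part $z^{-2}$. Their difference is therefore constant. Evaluating it at $\La$ and dividing by $\theta^2$ gives
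\begin{equation}\label{ident}
S^2-\theta^2T^2-2RT=S(\La)^2 .
\end{equation}
For $\theta=0$ this follows by continuity.

\emph{Step 2: $S(\La)>0$.} If $q\le4$, this is clear because $\chi>0$. Let $q>4$ and suppose that $S(\La)=0$. The function $R$ is elliptic of order two for the periods $2\La$ and $2\pi i$. Its zeros are therefore $\La$ and $\La+i\pi$, and they are simple. So $\Phi_+/R$ is a nonzero entire function. It has period $2\La$, and it is multiplied by $e^{-\pi\vartheta}$ under $z\mapsto z+i\pi$. Any nonzero term $e^{i\pi kz/\La}$ in its Fourier series must satisfy $\pi k/\La=\vartheta$. This is impossible for $\La<\La_*$. By continuity from small $\La$, we get $S(\La)>0$. Hence $u(\La)\in(0,1)$.

\emph{Step 3: the equation.} The function $r$ is even and elliptic of order two, with periods $2\La$ and $2\pi i$, and $r(z+i\pi)=-r(z)$. So $r(z)=r(z')$ if and only if $z'=\pm z$ modulo the periods. The function $U$ is even, $2\La$-periodic and holomorphic for $|\Im z|<3\pi/2$. Hence $U=\widetilde W\circ r$ on $\{|\Im z|<\pi\}$, where $\widetilde W$ is holomorphic on the Riemann sphere minus the interval $-r(\R)\subset(-\infty,0)$. By reflection, $\widetilde W$ is real on $(0,\infty)$.

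For real $\zeta$, a direct computation gives
\[
r\big(\tfrac{i\pi}2+\zeta\big)=-\frac{ibR(\zeta)}{S(0)},\qquad
U\big(\tfrac{i\pi}2+\zeta\big)=1-\frac{S(\zeta)}{S(0)}+\frac{iT(\zeta)}{bS(0)} .
\]
As $\zeta$ runs over $(0,2\La)$, the first expression covers the imaginary axis. Taking $\zeta=0$ shows that $\widetilde W(\infty)=0$. Since $\theta^2b^2=1-2p$, the identity \eqref{ident} is exactly the equation in \eqref{quad} with $u=u(\La)$. By Lemma~\ref{L:quad}, $\widetilde W=W_{u(\La)}$ provided that $S\ge0$ on $\R$.

\emph{Step 4: positivity.} Only $q>4$ needs an argument. The set of $\La\in(0,\La_*)$ with $\min_\R S>0$ is open and nonempty. On this set $\widetilde W=W_u$, and $\Re W_u(iy)\le W_u(0)$ gives $\min_\R S=S(\La)$. By Step 2 the set is also closed in $(0,\La_*)$, so it is the whole interval.
\end{proof}

As $\La\uparrow\La_*$, we have $S(0)\to1$ and $S(\La)\to0$, so $u(\La)\to1$. Let $r_*$ be the limit of $r$. For $q\le4$, it is $r_*=b\sech$. For $q>4$, the function $\cosh\theta z$ has period $2\La_*$. In both cases the proposition gives, in the limit,
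\begin{equation}\label{crit}
\frac{1-W_1(r_*(z))}{r_*(z)}=\frac{\cosh\theta z-c_\theta}{\theta bs_\theta}.
\end{equation}

\begin{prop}\label{P:int}
For $0<\La<\La_*$ and $j\ge0$,
\begin{equation}\label{fj}
f_j'(u(\La))=\frac12\int_0^\La(1-r(x))^j\,\omega(x)\,dx,
\end{equation}
where
\begin{equation}\label{omega}
\omega(x)=\frac1\La\bigg(1+\sum_{k\ne0}\frac{(2-\nu)\cosh(\pi^2k/2\La)}{2\cosh(\pi^2k/\La)-\nu}\,e^{i\pi kx/\La}\bigg).
\end{equation}
Moreover,
\begin{equation}\label{tj}
g\,\P(\tau>j)=\int_0^{\La_*}(1-r_*)^j\,\frac{\sinh\theta x}\theta\,(-r_*')\,dx,\qquad
g\,t_j=\int_0^{\La_*}\big(1-(1-r_*)^j\big)\cosh\theta x\,dx .
\end{equation}
\end{prop}

\begin{proof}
Let $J=r'\,\partial_\La U-U'\,\partial_\La r$, where the primes on $r$ and $U$ denote derivatives in $z$. This function is odd. It is $2\La$-periodic, because a shift by $2\La$ subtracts $2U'$ from $\partial_\La U$ and $2r'$ from $\partial_\La r$. From the definitions,
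\[
U(z+i\pi)+U(z-i\pi)+\nu U(z)=(2+\nu)(1-r(z)),\qquad r(z\pm i\pi)=-r(z).
\]
It follows that
\begin{equation}\label{Jrec}
J(z+i\pi)+J(z-i\pi)=\nu J(z).
\end{equation}

In the rectangle $\{|\Re z|\le\La,\ |\Im z|\le\pi\}$, the only possible poles of $J$ are $\pm i\pi/2$. Differentiating the identity of Proposition~\ref{P:sol} in $\La$ and in $z$ gives
\[
J(z)=u'(\La)\,(\partial_uW_u)(r(z))\,r'(z)
\]
near $i\pi/2$. So $J(1+r)^j$ has residue $-u'(\La)f_j'(u)$ at $i\pi/2$. Being odd, it has the same residue at $-i\pi/2$. For $j=0$, both poles are at most simple, with residue $a=-u'(\La)/2$.

Let $\xi=\pi k/\La$. Let $J^0$ and $J^\pm$ be the integrals of $J(x)e^{-i\xi x}$ and $J(x\pm i\pi)e^{-i\xi x}$ over $[-\La,\La]$. The residue theorem on the two halves of the rectangle gives
\[
J^\pm=e^{\mp\pi\xi}J^0\mp2\pi ia\,e^{\mp\pi\xi/2}.
\]
For $k=0$ this yields $J^--J^+=4\pi ia$. For $k\ne0$, we have $2\cosh\pi\xi>\nu$ because $\La<\La_*$. So \eqref{Jrec} determines $J^0$, and
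\[
J^0=-\frac{4\pi ia\sinh(\pi\xi/2)}{2\cosh\pi\xi-\nu},\qquad
J^--J^+=4\pi ia\,\frac{(2-\nu)\cosh(\pi\xi/2)}{2\cosh\pi\xi-\nu}.
\]
Thus $J(x-i\pi)-J(x+i\pi)=2\pi ia\,\omega(x)$. Integrating $J(1+r)^j$ around the rectangle now gives \eqref{fj}, multiplied by $u'(\La)$. The analytic function $u'$ has isolated zeros, so \eqref{fj} holds for all $\La$ by continuity.

For \eqref{tj}, note that $(1-W_1(Y))/Y=\sum_j\P(\tau>j)(1+Y)^{-j-1}$. Multiply the right side of \eqref{crit} by $(1+r_*)^jr_*'$. The product has residue $-\P(\tau>j)$ at both $\pm i\pi/2$. Integrate it around $\{|\Re z|\le\La_*,\ |\Im z|\le\pi\}$. The vertical sides do not contribute, by decay if $q\le4$ and by periodicity if $q>4$. The values of the right side of \eqref{crit} at $x-i\pi$ and at $x+i\pi$ differ by $-2\pi i\sinh(\theta x)/(g\theta)$. This gives the first formula. The second follows by integration by parts.
\end{proof}

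\begin{remark}
Taking $j=1$ in \eqref{fj} and using Parseval's identity gives the generating function of $P_n$ exactly. Put
\[
\Sigma_\pm(\nu)=1+\sum_{k\ne0}\frac{(\pm1)^k(2+\nu)}{2\cosh(\pi^2k/\La)+\nu}.
\]
Then
\[
\sqrt{1-u}=\frac{\Sigma_-(\nu)}{\Sigma_+(\nu)},\qquad
\sum_{n\ge0}(n+2)P_nu^{n+1}=\frac4p\Big(1-\frac{\Sigma_+(-\nu)}{\Sigma_+(\nu)}\Big).
\]
\end{remark}

\subsection{Analytic continuation away from the critical point}

\begin{lemma}\label{L:far}
Let $|u_0|=1$ with $u_0\ne1$. There is a disc around $u_0$ to which every $f_j$ extends holomorphically, and on which $|f_j'|\le Ce^{-cj}$. The constants may depend on $u_0$.
\end{lemma}

\begin{proof}
Call a word a \emph{core} if it has no factor $\ah\aF$ or $\ac\aF$. Deleting such factors does not change the reduced word, and repeated deletion leads to a unique core. Regard burgers as opening parentheses and $\aF$'s as closing ones. The words with core $x_1\cdots x_m$ are then written uniquely as $d_0x_1d_1\cdots x_md_m$, where each $d_i$ is a well-parenthesised word in $\ah,\ac,\aF$.

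The total weight $D(u)$ of the well-parenthesised words satisfies $D=1+\frac{pu}4D^2$. So $D$ has positive coefficients and radius of convergence $1/p>1$. For $|u|\le1$,
\[
e_k(u)=\frac{pu}8\sum_{\text{cores }w:\ \bar w=\aH^k}\P(w)\,\big(uD(u)^2\big)^{v(w)}D(u)^{k+1}.
\]
We have $|D(u_0)|<D(1)$. So $|D(u)|<D(1)$ and $|uD(u)^2|<D(1)^2$ near $u_0$. There the series for $\sum_ke_k(u)$ is dominated term by term, up to the factor $|u|$, by the convergent series at $u=1$. Hence the $e_k$ extend holomorphically, and $\sum_k|e_k(u)|$ is continuous. At $u_0$ this sum is strictly smaller than $\sum_ke_k(1)=p/4$.

On a small disc around $u_0$, we therefore have
\[
\frac{|u|}2+\frac{1-p}2+2\sum_k|e_k(u)|\le e^{-c}.
\]
Now $f_j(u)$ is a sum, over walks with $j+1$ steps, of products of the step weights $u/2$, $(1-p)/2$ and $2e_k(u)$. So $|f_j|\le e^{-cj}$ on this disc, and Cauchy's estimate bounds $f_j'$.
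\end{proof}

\subsection{Proof of Theorem~\ref{T:key} for $q\le4$}

To prove (i), use $r=b\sech x$ as the variable of integration in the first formula of \eqref{tj}. Since $b<2$, only small $r$ matters as $j\to\infty$, and there $x=\log(2b/r)+o(1)$. This gives the asymptotics of $\P(\tau>j)$. The formula for $\P(\tau=j+1)$ has an extra factor $r$ in the integrand, and gives $\P(\tau=j)\sim\beta\,\P(\tau>j)/j$.

For the other items we need complex values of $\La$. Since $\beta>1/2$, we can fix angles with $\pi/2<\phi<2\beta\phi_1$ and $\phi_1<\pi/2$. Let
\[
\cS=\{\Re\La>\La_0,\ |\Im\La|<\phi_1\},
\]
with $\La_0$ large, and write
\[
\eps=|e^{-\La}|,\qquad \delta=|\La|\,\eps^{2\beta},\qquad \eta=\frac{s_\theta}{\pi\sinh\theta\La}.
\]
For $q=4$, this means $\eta=1/(2\La)$.

As $\Re\La\to\infty$ with $|\Im\La|\le\pi$, we have $S(0)=1+O(\delta)$ and $S(\La)\sim2\chi(\La)$. Therefore
\begin{equation}\label{uLa}
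1-u(\La)\sim4\theta^{-2}e^{-2\beta\La}\quad(q<4),\qquad 1-u(\La)\sim16\La^2e^{-2\La}\quad(q=4).
\end{equation}
By Cauchy's estimate, $\frac d{d\La}\log(1-u)\to-2\beta$ in $\cS$, so $\log(1-u)$ is injective there. Its inverse gives a holomorphic function $\La(u)\in\cS$, defined for $|1-u|$ small and $|\arg(1-u)|\le\phi$. Formula \eqref{fj}, with the integral taken along the segment $[0,\La]$, continues $f_j'$ to this sector.

\begin{lemma}\label{L:near}
Let $\La\in\cS$ and $j\ge1$, and write $f_j'=f_j'(u(\La))$.
\begin{enumerate}[(a)]
\item If $j\eps\ge c_0>0$, then $|f_j'|\le C|\eta|e^{-cj\eps}$, with constants depending on $c_0$.
\item If $\Re\La\to\infty$ and $2bje^{-\La}\to\zeta\ne0$, then $f_j'/\eta\to K_\theta(2\zeta)$.
\item There are bounded constants $B_j$, not depending on $\La$, such that
\[
f_j'=B_j-g\,t_j\,\eta e^{-\theta\La}+O(|\eta|j\eps+\delta),
\]
uniformly in $j$ and $\La$.
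\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_*(x)=\frac{2s_\theta}\pi\cosh(\beta x)/\cosh x$. If $q<4$, then \eqref{four} and Poisson summation show that $\omega=[\omega_*]$. If $q=4$, then $\omega_*=0$ and $\omega=1/\La$. Summing the translates gives, uniformly for $x\in[0,\La]$,
\begin{align}
r(x)&=r_*(x)+2be^{x-2\La}+O(\delta|e^{-x}|),\label{rexp}\\
\omega(x)&=\omega_*(x)+2\eta e^{-\theta\La}\cosh\theta x+O(\eps^{2\beta}).\label{oexp}
\end{align}
In particular, $|\omega(x)|\le C|\eta|\,|e^{\theta(\La-x)}|\le C$.

We claim that, for $\La_0$ large,
\begin{equation}\label{disc}
\max\big(|1-r(x)|,\,|1-r_*(x)|\big)\le1-c|e^{-x}|,\qquad x\in[0,\La].
\end{equation}
It suffices to check this along sequences with $\Re\La\to\infty$. There are three cases.
\begin{itemize}
\item If $x$ stays bounded, then $\Im x\to0$. Both $r(x)$ and $r_*(x)$ approach a compact subset of $(0,2)$.
\item If $x$ and $\La-x$ both tend to infinity, then both functions are asymptotic to $2be^{-x}$.
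\item If $\La-x$ stays bounded, then $\Im(\La-x)\to0$. We have $r_*(x)\sim2be^{-x}$ and $r(x)\sim4be^{-\La}\cosh(\La-x)$.
\end{itemize}
In the last two cases the values tend to $0$, have modulus comparable to $|e^{-x}|$, and have argument at most $\phi_1+o(1)$ in absolute value. Since $\phi_1<\pi/2$, this proves \eqref{disc}.

Putting $x=\La-\sigma$ in \eqref{fj} gives
\[
|f_j'|\le C|\eta|\int_0^\infty e^{\theta\sigma}\exp(-cj\eps e^\sigma)\,d\sigma ,
\]
which proves (a). In the setting of (b), \eqref{rexp} and \eqref{oexp} give $jr(\La-\sigma)\to2\zeta\cosh\sigma$ and $\omega(\La-\sigma)/\eta\to2\cosh\theta\sigma$ for bounded $\sigma$. The same bound justifies dominated convergence. The limit is $\int_0^\infty e^{-2\zeta\cosh\sigma}\cosh\theta\sigma\,d\sigma=K_\theta(2\zeta)$.

For (c), let $F(r)=1-(1-r)^j$. Since $\int_0^\La\omega=1$, we have $1-2f_j'=\int_0^\La F(r(x))\,\omega(x)\,dx$. We make three changes to this integral.

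First, replace $r$ by $r_*$. By \eqref{disc} and convexity, $|F'|\le Cj\exp(-cj|e^{-x}|)$ on the segment between $r(x)$ and $r_*(x)$. By \eqref{rexp}, the error is at most
\[
Cj\eps|\eta|\int_0^\infty e^{-\sigma+\theta\sigma}d\sigma+C\delta\int_0^\infty je^{-x}\exp(-cje^{-x})\,dx=O(|\eta|j\eps+\delta).
\]
Second, replace $\omega$ by the first two terms of \eqref{oexp}. Since $|F|\le2$, the error is $O(\delta)$. Third, extend the integral horizontally from $\La$ to infinity. On this half-line $|F(r_*(x))|\le Cj|e^{-x}|$, so the error is $O(|\eta|j\eps)$.

The new integrand is holomorphic for $|\Im x|<\pi/2$ and decays at infinity. We may therefore move the path to $[0,\infty)$. By \eqref{tj}, the integral equals $\int_0^\infty F(r_*)\,\omega_*\,dx+2\eta e^{-\theta\La}g\,t_j$. This proves (c).
\end{proof}

\paragraph{Extraction of coefficients.}
Let $\cC$ be the Hankel contour made of the arc $\{|\lambda|=1,\ |\arg\lambda|\le\phi\}$ and the rays $\{|\lambda|\ge1,\ \arg\lambda=\pm\phi\}$, oriented upwards. By Lemma~\ref{L:far} and compactness, there is $R_0>1$ such that every $f_j'$ extends to $\{|u|\le R_0,\ u\ne1,\ |\arg(1-u)|\le\phi\}$. On the outer arc of this region $|f_j'|\le Ce^{-cj}$, by Lemmas~\ref{L:far} and~\ref{L:near}(a).

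Let $\cC_v$ be the part of $\cC$ where $|1-\lambda/v|\le R_0$. For large $v$, Cauchy's formula gives
\begin{equation}\label{cauchy}
v(v+1)\mu(j,v)=\frac1{2\pi i}\int_{\cC_v}f_j'\Big(1-\frac\lambda v\Big)\Big(1-\frac\lambda v\Big)^{-v-1}d\lambda+O(e^{-c(j+v)}).
\end{equation}
The kernel $(1-\lambda/v)^{-v-1}$ converges to $e^\lambda$, and is bounded by $Ce^{-c|\lambda|}$ on $\cC_v$. Its integral over $\cC_v$ is $O(e^{-cv})$.

Write $\La_v,\eta_v,\delta_v$ for the values at $u=1-1/v$. By \eqref{uLa}, $e^{-\La_v}\sim\eps_v$. Hence $\eta_v\sim\frac{2s_\theta}\pi\eps_v^\theta$ if $q<4$, and $\eta_v\sim1/\log v$ if $q=4$. The derivative of $\La$ with respect to $\log(1-u)$ tends to $-p_0$ as $u\to1$. So for fixed $\lambda$,
\[
\La(1-\lambda/v)=\La_v-p_0\log\lambda+o(1).
\]
If $R_0$ is close enough to $1$, we also have the following on $\cC_v$: $\eps\ge c\eps_v$, and each of $\eps$, $|\eta|$ and $\delta$ is at most $C|\lambda|^C$ times its value at $\lambda=1$. These bounds justify the uses of dominated convergence below.

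Let
\[
d_v=-\frac1{2\pi i}\int_{\cC_v}\eta e^{-\theta\La}\Big(1-\frac\lambda v\Big)^{-v-1}d\lambda .
\]
If $q<4$, then $\eta e^{-\theta\La}\sim\eta_v\eps_v^\theta\lambda^{\theta/\beta}$. If $q=4$, then $\eta-\eta_v=(\La_v-\La)/(2\La\La_v)$. After multiplication by $4\La_v^2$, this converges to $\log\lambda$ and is bounded by $C|\lambda|^C$. By \eqref{hankel},
\begin{equation}\label{dv}
d_v\sim\frac{\theta\,\eta_v\,\eps_v^\theta}{\beta\,\Gamma(2-1/\beta)}\quad(q<4),\qquad d_v\sim\frac1{\log^2v}\quad(q=4).
\end{equation}
In both cases $d_v$ is of order $\eta_v^2$. Inserting Lemma~\ref{L:near}(c) in \eqref{cauchy} gives
\begin{equation}\label{small}
v(v+1)\mu(j,v)=g\,t_jd_v+O(\eta_vj\eps_v+\delta_v).
\end{equation}

We have $\delta_v=o(d_v)$, because $\beta>\theta$. Suppose that $z=j\eps_v\le1$. By (i), the ratio $\eta_vz/(t_jd_v)$ is $O(z^\beta)$ if $q<4$, and $O(z\log(2/z))$ if $q=4$. So $v^2\mu(j,v)\sim g\,t_jd_v$ whenever $v\to\infty$ and $j\eps_v\to0$. Taking $j=1$, where $t_1=1$, proves (ii). The same estimate proves (iii) for $y=0$, and (iv) for $j\eps_v\le1$.

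If $j\eps_v\ge1$, Lemma~\ref{L:near}(a) gives $v^2\mu(j,v)\le C\eta_ve^{-cj\eps_v}$. In this range $t_j\eta_v\ge c$, by (i). This completes (iv) for large $v$. For bounded $v$ the bound is trivial, since $\mu(j,v)=0$ for $j>2v$.

Finally, suppose that $2bj\eps_v\to y>0$. By Lemma~\ref{L:near}(a), (b) and \eqref{inv},
\[
\frac{v^2\mu(j,v)}{\eta_v}\longrightarrow\frac1{2\pi i}\int_\cC e^\lambda\lambda^{p_0\theta}K_\theta(2y\lambda^{p_0})\,d\lambda
=\frac{\Gamma(1+\beta)}2\,y^{-4\beta-\theta}h(y^{-2\beta}).
\]
By (i) and \eqref{dv},
\[
\frac{v^2t_j\mu_v}{\eta_v}\sim\frac{g\,t_jd_v}{\eta_v}\longrightarrow\frac{\Gamma(\beta)\,y^\theta}{2\beta\,\Gamma(2-1/\beta)} .
\]
The quotient of these two limits is $\cH(y)$, which proves (iii). \qed

\subsection{Proof of Theorem~\ref{T:key} for $q>4$}

The function $r_*$ is positive on $\R$ and has positive Fourier coefficients. Hence
\[
0<r_*(x)\le r_*(0)=b\sum_m\sech(2m\La_*)\le b(1+\vartheta/2)<2 .
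\]
For the last inequality, use $b\le\pi/2$ when $\vartheta\le1/2$. When $\vartheta\ge1/2$, use $b\le2\tanh(\pi/4)<3/2$ and $b\vartheta<1$. Thus $|1-r_*|\le e^{-c}$ on $\R$, and \eqref{tj} gives (i).

The function $\La\mapsto S(\La)/S(0)$ is holomorphic near $\La_*$. It vanishes at $\La_*$, with derivative $-\varsigma$. So $\La$ is a holomorphic function of $\sqrt{1-u}$ near $u=1$, and $\sqrt{1-u}\sim\varsigma(\La_*-\La)$.

In \eqref{omega}, the terms $k=\pm1$ have a simple pole at $\La_*$, and the other terms are regular. Uniformly for $s\in[0,1]$,
\[
(\La_*-\La)\,\omega(s\La)\longrightarrow-\frac{2\sinh(\pi\vartheta/2)}{\pi\vartheta}\cos\pi s=-\frac{b^2}g\cos\pi s .
\]
Hence \eqref{fj} continues $f_j'$ to a slit neighbourhood of $1$, on which $|f_j'(u)|\le Ce^{-cj}|1-u|^{-1/2}$. Since $\int_0^{\La_*}\cos\vartheta x\,dx=0$, formula \eqref{tj} gives
\[
\sqrt{1-u}\,f_j'(u)\longrightarrow\tfrac12\varsigma b^2t_j\qquad(u\to1).
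\]
By Lemma~\ref{L:far}, formula \eqref{cauchy} again holds. Together with \eqref{hankel}, it gives
\[
\mu(j,v)\le Ce^{-cj}v^{-3/2},\qquad v^{3/2}\mu(j,v)\longrightarrow\frac{\varsigma b^2t_j}{2\sqrt\pi}.
\]
These are (ii), (iii) and (iv). \qed

\appendix
\section{Some integrals}\label{A}

We use the classical Fourier transforms
\begin{equation}\label{four}
\begin{gathered}
\int_\R\chi(x)e^{i\xi x}dx=\frac{2\pi\sin\pi\theta}{\theta(2\cosh\pi\xi+\nu)},\qquad
\int_\R\frac{e^{i\xi x}}{\cosh x}\,dx=\frac\pi{\cosh(\pi\xi/2)},\\
\int_\R\frac{\cosh\beta x}{\cosh x}\,e^{i\xi x}dx=\frac{4\pi s_\theta\cosh(\pi\xi/2)}{2\cosh\pi\xi-\nu}\qquad(0<\theta<1/2).
\end{gathered}
\end{equation}
We also use Hankel's formula, and its derivative at $a=0$:
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_\cC e^\lambda\lambda^a\,d\lambda=\frac1{\Gamma(-a)},\qquad
\frac1{2\pi i}\int_\cC e^\lambda\log\lambda\,d\lambda=-1 .
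\end{equation}

Let $q\le4$. On $\{|\arg\lambda|\le\phi\}$, the function $\psi$ of \eqref{psi} is holomorphic away from $0$, tends to $1$ at $0$, and is $O(\exp(-c|\lambda|^{p_0}))$. It is therefore the Laplace transform of a continuous function $h$, which vanishes at $0$ and at $\infty$. The identity $(z^\beta K_\beta(z))'=-z^\beta K_\theta(z)$ shows that $xh(x)$ has Laplace transform
\[
-\psi'(\lambda)=\frac2{\Gamma(1+\beta)}\,\lambda^{p_0\theta}K_\theta(2\lambda^{p_0}).
\]
Inverting this transform at $x=y^{-2\beta}$ and rescaling $\lambda$ gives
\begin{equation}\label{inv}
\frac1{2\pi i}\int_\cC e^\lambda\lambda^{p_0\theta}K_\theta(2y\lambda^{p_0})\,d\lambda
=\frac{\Gamma(1+\beta)}2\,y^{-4\beta-\theta}h(y^{-2\beta}).
\end{equation}
The proof of Theorem~\ref{T:key}(iii) uses only this identity, and it shows that $h\ge0$. Since $\psi(0+)=1$, the function $h$ is a probability density. For $q<4$ its mean is $-\psi'(0+)=\Gamma(\theta)/\Gamma(1+\beta)$. After the change of variables $x=y^{-2\beta}$, this reads
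\begin{equation}\label{mean}
\int_0^\infty y^{2\theta-1}\cH(y)\,dy=\frac{\Gamma(2-1/\beta)\,\Gamma(\theta)}{2\,\Gamma(\beta)} .
\end{equation}

\end{document}
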